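\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\mathbf{Var}_\mu}
\newcommand{\Ent}{\mathbf{Ent}_\mu}
\newcommand{\Capa}{\mathrm{Cap}_\nu}
\newcommand{\E}{\mathcal E}
\newcommand{\1}{\mathbb I}
\newcommand{\CP}{\mathrm C_{\rm P}}
\newcommand{\CLS}{\mathrm C_{\rm LS}}
\newcommand{\bP}{\beta_{\rm P}}
\newcommand{\bLS}{\beta_{\rm LS}}
\newcommand{\kP}{\kappa_{\rm P}}

\begin{document}
\title{\sl A short proof of the capacity criteria for $L^q$-functional inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
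\maketitle

\begin{abstract}\noindent
Dolbeault, Gentil, Guillin and Wang characterized the $L^q$-Poincar\'e inequality
$$
\Var(f^q)^{1/q}\le\CP\int|\nabla f|^2\,d\nu
$$
by means of a series of measure-capacity quotients. We give a short proof of their theorem, with the same constants. Once the quotients are written as maxima of differences, each implication amounts to adding up one inequality per set. The same argument yields, with no external lemma, their sufficient condition for the $L^q$-logarithmic Sobolev inequality
$$
\Ent(f^{2q})^{1/q}\le\CLS\int|\nabla f|^2\,d\nu\;,
$$
and shows that this condition is also necessary when $1/2\le q<1$.
\end{abstract}

\section{Introduction}

This note is about the criteria which decide whether the variance or the entropy of a nonlinear diffusion is controlled by its dissipation. The model case is the \emph{weighted porous media equation}
$$
\frac{\partial u}{\partial t}=\Delta u^m-\nabla\psi\cdot\nabla u^m\;,\quad t\ge0\;,\quad x\in\R^d\;,\eqno{\rm(WPME)}
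$$
where $m>1$ and $d\mu=Z^{-1}e^{-\psi}\,dx$ is a probability measure. Put
$$
\Var(u):=\inf_{b\in\R}\int(u-b)^2\,d\mu\;,\qquad\Ent(u):=\int u\,\log\Big(\frac u{\int u\,d\mu}\Big)\,d\mu\;.
$$
Whenever one may differentiate under the integral and integrate by parts, a solution obeys
\begin{equation}\label{diss}
\frac d{dt}\Var(u)=-\frac{8m}{(m+1)^2}\int|\nabla u^{\frac{m+1}2}|^2\,d\mu\;,\qquad
\frac d{dt}\Ent(u)=-\frac4m\int|\nabla u^{\frac m2}|^2\,d\mu\;.
\end{equation}
To turn these identities into decay rates, Dolbeault, Gentil, Guillin and Wang \cite{DGGW} introduced the two inequalities displayed in the abstract. Their main result, \cite[Theorem~2.3]{DGGW}, compares the best constant $\CP$ with a series of measure-capacity quotients taken along nested sets. Its companion, \cite[Theorem~2.5]{DGGW}, bounds $\CLS$ by a similar series.

\medskip
Criteria of this kind go back to Maz'ya \cite[Theorem~2.3.5]{Mazya}. His argument is the one followed in \cite{DGGW} and, on metric spaces, by Kinnunen and Korte \cite[Section~3.3]{KK}. It works with quotients, which do not add up, so that all the sets have to be handled together. For necessity, one computes a sequence of heights as partial sums of powers of the quotients, builds a function ring by ring with these heights, and estimates it through its distribution function. For sufficiency, one discretizes the distribution function and applies H\"older's inequality to the resulting series. In the case of the entropy, \cite{DGGW} also relies on an estimate of Rothaus \cite{Rothaus} and on two lemmas of Barthe and Roberto \cite{BR}.

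We work with differences instead. Up to a power and a constant factor, $\CP$ is the supremum of $\Var(f^q)-q\int|\nabla f|^2\,d\nu$, and each term of the series is a supremum of the same kind for a single pair of sets. Differences do add up, so each pair can be treated on its own. No heights have to be computed, no function is defined piecewise, and neither the layer-cake formula nor H\"older's inequality for series is used. Vanishing or infinite capacities cause no difficulty. For the entropy, one pointwise inequality and Jensen's inequality replace the three quoted results.

Several ingredients are borrowed. Cutting a function at geometric levels and superposing test functions are Maz'ya's ideas, and we keep both. The use of a median and of the Cauchy-Schwarz inequality is as in \cite{DGGW}. Trading a quotient for a difference is customary for the sublinear Lane-Emden equation, see for instance \cite{BDF}. Comparing the entropy with weighted integrals is the method of \cite{BG,BR,CGG}.

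\medskip
Section~\ref{sec-main} contains the proofs of both criteria. It includes the necessity of the logarithmic one, which is left open in \cite{DGGW} (see the comment after Corollary~3.9 there). Section~\ref{sec-opt} shows that the range of $q$ and the constant in the necessity part of the main theorem are optimal. We return to (WPME) in Section~\ref{sec-app}.

\medskip
In what follows, $\mu$ is a Borel probability measure and $\nu$ is a positive Borel measure on a Riemannian manifold $M$. Neither is assumed to have a density. All sets are Borel sets, and
$$
q\in(0,1)\;,\qquad p:=\frac q{1-q}\;,\qquad\E(f):=\int|\nabla f|^2\,d\nu\;.
$$
We write $\mathcal D$ for the set of non-negative $f\in\mathcal C^1(M)$ with $\E(f)<\infty$. In quotients, $0/0=x/\infty=0$, and $x/0=\infty$ if $x>0$. Results of \cite{DGGW} are numbered as in the arXiv version.

\section{Two capacity criteria}\label{sec-main}

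\subsection{$L^q$-Poincar\'e inequalities}

\begin{definition}
The {\rm $L^q$-Poincar\'e constant} of $(\mu,\nu)$ is $\CP:=\sup_{f\in\mathcal D}\Var(f^q)^{1/q}/\E(f)$. The {\rm $L^q$-Poincar\'e inequality} holds if it is finite.
\end{definition}

A \emph{test function} for a pair $A\subset B$ is an $f\in\mathcal D$ with $\1_A\le f\le\1_B$. The \emph{capacity} $\Capa(A,B)$ is the infimum of $\E$ over the test functions, and is infinite if there is none. A \emph{chain} is a non-decreasing sequence $(\Omega_k)_{k\in\Z}$ of subsets of some $\Omega$ with $\mu(\Omega)\le1/2$. With $T(x,y):=(x^{1/q}/y)^p$, the constant $\bP$ of \cite{DGGW} is given by
$$
\bP^{\,p}=\sup_{\rm chains}\;\sum_{k\in\Z}T\big(\mu(\Omega_k),\Capa(\Omega_k,\Omega_{k+1})\big)\;.
$$

\begin{theorem}[{\cite[Theorem~2.3]{DGGW}}]\label{thm-P}\
\begin{enumerate}
\item[\rm(i)] If $q\in[1/2,1)$, then $\bP\le2^{1/q}\,\CP$.
\item[\rm(ii)] If $q\in(0,1)$ and $\bP<\infty$, then $\CP\le\kP\,\bP$, where
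$\displaystyle\kP:=2^{\frac{1-q}q}\inf_{0<\rho<1}\frac{(1-\rho^{2q})^{1/q}}{\rho^2\,(1-\rho)^2}$.
\end{enumerate}
\end{theorem}

Both parts rest on the identity
\begin{equation}\label{Y}
(1-q)\,T(x,y)=\sup_{a\ge0}\,\big(a^{2q}\,x-q\,a^2\,y\big)\;,\qquad x,\,y\in[0,\infty)\;.
\end{equation}
It is clear if $xy=0$, and otherwise the maximum is reached at $a^{2(1-q)}=x/y$. Since $\mathcal D$ is invariant under $f\mapsto af$ for $a>0$, it gives, for every $\lambda>0$,
\begin{equation}\label{L}
(1-q)\,\big(\lambda^{1/q}\,\CP\big)^p=\sup_{f\in\mathcal D}\,\big(\lambda\,\Var(f^q)-q\,\E(f)\big)\;.
\end{equation}

\begin{proof}[Proof of\/ {\rm(i)}]
Take a chain in $\Omega$ and a finite set $I$ of indices $k$ with $\Capa(\Omega_k,\Omega_{k+1})<\infty$. The terms of infinite capacity contribute nothing to the series. For $k\in I$, let $f_k$ be any test function for $(\Omega_k,\Omega_{k+1})$ and let $a_k\ge0$ be arbitrary. Put $f:=\sum_{k\in I}a_kf_k$.

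If $j<k$, then $f_k=1$ on the open set $\{f_j>0\}$. So $\nabla f_k$ vanishes on the closure of this set, while $\nabla f_j$ vanishes off the closure. From this and from $2q\ge1$ we get
\begin{equation}\label{stack}
\E(f)=\sum_{k\in I}a_k^2\,\E(f_k)\;,\qquad f^{2q}\ge\sum_{k\in I}a_k^{2q}\,\1_{\Omega_k}\;.
\end{equation}
As $f=0$ outside $\Omega$, the Cauchy-Schwarz inequality gives $(\int f^q\,d\mu)^2\le\frac12\int f^{2q}\,d\mu$, that is, $\int f^{2q}\,d\mu\le2\,\Var(f^q)$. Hence, by \eqref{stack} and \eqref{L},
$$
\sum_{k\in I}\big(a_k^{2q}\,\mu(\Omega_k)-q\,a_k^2\,\E(f_k)\big)\le2\,\Var(f^q)-q\,\E(f)\le(1-q)\,\big(2^{1/q}\,\CP\big)^p\;.
$$
Each pair $(a_k,f_k)$ occurs in one summand only. By \eqref{Y}, the supremum of that summand is $(1-q)\,T\big(\mu(\Omega_k),\Capa(\Omega_k,\Omega_{k+1})\big)$. Therefore $\bP^{\,p}\le(2^{1/q}\,\CP)^p$.
\end{proof}

\begin{proof}[Proof of\/ {\rm(ii)}]
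Let $F\in\mathcal C^1(M)$ have finite energy and let $s<t$. Then
\begin{equation}\label{cut}
(t-s)^2\,\Capa\big(\{F\ge t\},\{F\ge s\}\big)\le\int_{\{s<F<t\}}|\nabla F|^2\,d\nu\;.
\end{equation}
Indeed, test with $\theta\circ F$, where $\theta\in\mathcal C^1(\R)$ is $0$ on $(-\infty,s]$, is $1$ on $[t,\infty)$ and satisfies $0\le\theta'\le(1+\varepsilon)/(t-s)$, and let $\varepsilon\to0$.

Now let $f\in\mathcal D$, let $b\ge0$ be a $\mu$-median of $f$, and fix $\rho\in(0,1)$. Put
$$
\Omega_k^\pm:=\{\pm(f-b)\ge\rho^k\}\;,\qquad a_k:=\rho^k-\rho^{k+1}\;,\qquad K:=\frac{1-\rho^{2q}}{(\rho-\rho^2)^{2q}}\;.
$$
Both $(\Omega_k^+)$ and $(\Omega_k^-)$ are chains, and
\begin{equation}\label{slice}
(f^q-b^q)^2\le|f-b|^{2q}\le K\sum_{k,\pm}a_k^{2q}\,\1_{\Omega_k^\pm}\;,\qquad
\sum_{k,\pm}a_k^2\,\Capa(\Omega_k^\pm,\Omega_{k+1}^\pm)\le\E(f)\;.
\end{equation}
For the pointwise bound, note that where $\rho^j\le|f-b|<\rho^{j-1}$ its right-hand side is a geometric series with sum $\rho^{2q(j-1)}$. The bound on the capacities is \eqref{cut} for $F=\pm(f-b)$, summed over disjoint layers. Integrating the first bound, subtracting $q$ times the second, and using \eqref{Y} on each summand, we find
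$$
\frac1K\,\Var(f^q)-q\,\E(f)\le\sum_{k,\pm}\big(a_k^{2q}\,\mu(\Omega_k^\pm)-q\,a_k^2\,\Capa(\Omega_k^\pm,\Omega_{k+1}^\pm)\big)\le2\,(1-q)\,\bP^{\,p}\;.
$$
By \eqref{L}, this says that $\CP\le2^{1/p}K^{1/q}\,\bP$. The infimum of $2^{1/p}K^{1/q}$ over $\rho$ is $\kP$.
\end{proof}

\subsection{$L^q$-logarithmic Sobolev inequalities}

\begin{definition}
The {\rm $L^q$-logarithmic Sobolev constant} of $(\mu,\nu)$ is
$$
\CLS:=\sup_{f\in\mathcal D}\Ent(f^{2q})^{1/q}/\E(f)\;,
$$
where $\Ent(G):=0$ if $\int G\,d\mu=0$ and $\Ent(G):=\infty$ if $\int G\,d\mu=\infty$.
\end{definition}

Let $\varphi(s):=s\log(1+e^2/s)$ and $\varphi(0):=0$. Define $\bLS$ like $\bP$, with $\varphi(\mu(\Omega_k))$ in place of $\mu(\Omega_k)$. Since $\varphi(s)\ge s$ on $[0,1]$, we have $\bLS\ge\bP$.

\begin{theorem}\label{thm-LS}\
\begin{enumerate}
\item[\rm(i)] If $q\in[1/2,1)$, then $\bLS\le6^{1/q}\,\CLS$.
\item[\rm(ii)] If $q\in(0,1)$ and $\bLS<\infty$, then $\CLS\le2^{1/q}\,\kP\,\bLS$.
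\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem~2.5]{DGGW}. As $\Ent(f^{2q})$ is homogeneous of degree $2q$ in $f$, formula \eqref{L} remains true with $\Ent(f^{2q})$ and $\CLS$ in place of $\Var(f^q)$ and $\CP$. So it only remains to compare the entropy with weighted integrals. For the upper bound we use the following variant of Rothaus' estimate.

\begin{lemma}\label{lem}
Let $g\in L^2(\mu)$ be non-zero, $h:=\log\big(g^2/\!\int g^2\,d\mu\big)$ and $d\sigma:=(3+h_+)\,d\mu$. For all $c\in\R$ and all $A\subset M$,
$$
\Ent(g^2)\le\int(g-c)^2\,d\sigma\qquad\mbox{and}\qquad\sigma(A)\le2\,\varphi(\mu(A))\;.
$$
\end{lemma}

\begin{proof}
Since $\int e^h\,d\mu=1$, the first claim follows by integrating
\begin{equation}\label{point}
g^2\,h\le c^2\,(e^h-1)+(3+h_+)\,(g-c)^2\;,
\end{equation}
where $g^2h=0$ if $g=0$. To prove \eqref{point}, observe that $2xys\le x^2s^2/2+2y^2$, and so
$$
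(x+y)^2\,s\le x^2\,(s+s^2/2)+(2+s)\,y^2\;.
$$
Where $h\ge0$, take $(x,y,s)=(c,\,g-c,\,h)$ and use $s+s^2/2\le e^h-1$. Where $h<0$, take $(x,y,s)=(g,\,c-g,\,1-e^h)$ and use $s\le1$ and $s+s^2/2\le-\log(1-s)=-h$.

For the second claim we may assume that $r:=\mu(A)>0$. Since $e^{h_+}\le1+e^h$, Jensen's inequality gives
$$
\sigma(A)\le r\log\Big(\frac1r\int_Ae^{3+h_+}\,d\mu\Big)\le r\log\frac{2\,e^3}r\le2\,r\log\frac{e^2}r\le2\,\varphi(r)\;.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LS}]
\emph{Proof of} (i). Take $I$, $a_k$, $f_k$ and $f$ as in the proof of Theorem~\ref{thm-P},~(i). List the sets $\Omega_k$, $k\in I$, followed by $\Omega$, as $A_1\subset\dots\subset A_n$. Put $A_0:=\emptyset$ and $s_i:=\mu(A_i)$. Define $w\ge0$ almost everywhere on $\Omega$ by $w:=\log(1+e^2/s_i)$ on $A_i\setminus A_{i-1}$. Then $\int_{\Omega_k}w\,d\mu\ge\varphi(\mu(\Omega_k))$ for $k\in I$. Moreover $1+e^2/s\le8/s$ for $0<s\le1/2$, so that
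$$
\int_\Omega e^{w/6}\,d\mu\le\sum_{i\,:\,s_i>0}(s_i-s_{i-1})\Big(\frac8{s_i}\Big)^{1/6}\le\int_0^{1/2}\Big(\frac8s\Big)^{1/6}ds=\frac65\,2^{-1/3}<1\;.
$$
Integrate Young's inequality $G\,w/6\le G\log G-G+e^{w/6}$ over $\Omega$, with $G=f^{2q}/\!\int f^{2q}\,d\mu$. This gives $\int_\Omega f^{2q}\,w\,d\mu\le6\,\Ent(f^{2q})$, which is also true if $f=0$ $\mu$-almost everywhere. By \eqref{stack} and \eqref{L},
$$
\sum_{k\in I}\big(a_k^{2q}\,\varphi(\mu(\Omega_k))-q\,a_k^2\,\E(f_k)\big)\le6\,\Ent(f^{2q})-q\,\E(f)\le(1-q)\,\big(6^{1/q}\,\CLS\big)^p\;.
$$
Maximizing each summand with \eqref{Y} proves (i).

\medskip
\emph{Proof of} (ii). Let $f\in\mathcal D$ and keep the notation of \eqref{slice}. As $\bP\le\bLS<\infty$, Theorem~\ref{thm-P} shows that $f^q\in L^2(\mu)$, and we may assume that it is non-zero. Lemma~\ref{lem} with $g=f^q$ and $c=b^q$, together with \eqref{slice}, gives $\Ent(f^{2q})\le2K\sum_{k,\pm}a_k^{2q}\,\varphi(\mu(\Omega_k^\pm))$. Hence, by \eqref{slice} and~\eqref{Y},
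$$
\frac1{2K}\,\Ent(f^{2q})-q\,\E(f)\le2\,(1-q)\,\bLS^{\,p}\;.
$$
By \eqref{L}, $\CLS\le2^{1/p}\,(2K)^{1/q}\,\bLS$, and we take the infimum over $\rho$.
\end{proof}

\section{Optimality and an example}\label{sec-opt}

The assumption $q\ge1/2$ entered only through \eqref{stack}. It cannot be removed, because below this value both series degenerate.

\begin{proposition}\label{prop}
If $q<1/2$, then $\bP$ and $\bLS$ are either both zero or both infinite.
\end{proposition}

\begin{proof}
If one of them is positive, there is a test function $f$ for a pair $A\subset B$ with $\mu(A)>0$ and $\mu(B)\le1/2$. The sets $\{f\ge j/n\}$, $j=n,n-1,\dots,1$, contain $A$. Repeating the first and the last one makes them a chain in $B$. By \eqref{cut}, and \eqref{Y} with $a=1/n$,
$$
(n-1)\,n^{-2q}\,\mu(A)-q\,\E(f)\le(1-q)\,\bP^{\,p}\;.
$$
Letting $n\to\infty$ gives $\bLS\ge\bP=\infty$.
\end{proof}

\begin{example}\rm
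On $M=\R$, let $\mu=(\delta_0+\delta_1)/2$ and let $\nu$ be Lebesgue measure on $[0,1]$. For $f\in\mathcal D$,
$$
\Var(f^q)\le\tfrac14\,|f(1)-f(0)|^{2q}\le\tfrac14\,\E(f)^q\;,
$$
so $\CP\le4^{-1/q}$. The pair $\{1\}\subset(0,\infty)$ has capacity at most $1$, so $\bP\ge2^{-1/q}$. For $q\ge1/2$, equality therefore holds in Theorem~\ref{thm-P}, (i). For $q<1/2$, Proposition~\ref{prop} gives $\bP=\infty$ although $\CP$ is finite.
\end{example}

\section{Application to the weighted porous media equation}\label{sec-app}

Let $M=\R^d$ and $d\nu=d\mu=Z^{-1}e^{-\psi}\,dx$. We recall how the criteria lead to the decay estimates of \cite[Theorem~4.5]{DGGW}. This step is unchanged, except that the constants of the inequalities belong in the denominators. We do not discuss existence, and we take \eqref{diss} as an assumption.

\begin{corollary}
Let $m>1$ and let $u$ be a positive classical solution of {\rm(WPME)}. Assume that $V(t):=\Var(u(t))$ in case {\rm(i)}, or $H(t):=\Ent(u(t))$ in case {\rm(ii)}, is a finite $\mathcal C^1$ function of $t\ge0$ which satisfies \eqref{diss}.
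\begin{enumerate}
\item[\rm(i)] If $m\le3$, $q=2/(m+1)$ and $\bP<\infty$, then $\CP<\infty$ and
$$
V(t)\le\Big(V(0)^{-\frac{m-1}2}+\frac{4\,m\,(m-1)}{(m+1)^2\,\CP}\,t\Big)^{-\frac2{m-1}}\;.
$$
\item[\rm(ii)] If $m\le2$, $q=1/m$ and $\bLS<\infty$, then $\CLS<\infty$ and
$$
H(t)\le\Big(H(0)^{1-m}+\frac{4\,(m-1)}{m\,\CLS}\,t\Big)^{-\frac1{m-1}}\;.
$$
\end{enumerate}
The two estimates hold for every $m>1$ as soon as $\CP$, respectively $\CLS$, is finite.
\end{corollary}

\begin{proof}
The constants are finite by Theorems~\ref{thm-P} and~\ref{thm-LS}. Apply their definitions to $f=u^{(m+1)/2}$ and to $f=u^{m/2}$ respectively. Then \eqref{diss} gives
$$
V'\le-\frac{8m}{(m+1)^2\,\CP}\,V^{\frac{m+1}2}\;,\qquad H'\le-\frac4{m\,\CLS}\,H^m\;.
$$
For $\alpha,\gamma>0$, the inequality $y'\le-\gamma\,y^{1+\alpha}$ implies $(y^{-\alpha})'\ge\alpha\gamma$ as long as $y>0$, and the estimates follow by integration.
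\end{proof}

\end{document}
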